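\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\SSet{\mathcal{SS}et}
\newcommand\Gra{\mathbf{Gra}}
\newcommand\op{\mathrm{op}}
\newcommand\Ho{\operatorname{Ho}}
\newcommand\colim{\operatorname{colim}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Cof{\mathcal{C}of}
\newcommand\Fib{\mathcal{F}ib}
\newcommand\LF{\mathbb{L}F}
\newcommand\RG{\mathbb{R}G}
\newcommand\ca{\mathcal{A}}
\newcommand\cc{\mathcal{C}}
\newcommand\ch{\mathcal{H}}
\newcommand\cj{\mathcal{J}}
\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
\newcommand\cm{\mathcal{M}}
\newcommand\cn{\mathcal{N}}
\newcommand\crr{\mathcal{R}}
\newcommand\cu{\mathcal{U}}
\newcommand\cw{\mathcal{W}}
\newcommand\cx{\mathcal{X}}

\begin{document}

\title[A short proof of the existence of small presentations]{A short proof of the existence of small presentations of model categories}
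\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Raptis and Rosick\'y on small presentations of model categories. A single construction covers both the part that assumes Vop\v{e}nka's principle and the part that does not, and the principle is used only once. The proof applies to the original statement, without the smallness condition on codomains that was added in a later erratum. We also show by an example that the first part of this statement is equivalent to Vop\v{e}nka's principle.
\end{abstract}

\maketitle

\section{Introduction}

Dugger \cite{D1} proved that every combinatorial model category $\cm$ has a \emph{small presentation}, that is, a Quillen equivalence
$$F\colon L_S\SSet^{\cc^{\op}}\rightleftarrows\cm\colon G$$
whose source is the left Bousfield localization, at a set $S$, of the projective model category of simplicial presheaves on a small category $\cc$. Following the earlier work \cite{Ra,Ro}, Raptis and Rosick\'y \cite[Theorem 4.2.1]{RR} extended this to model categories $(\cm,\Cof,\cw,\Fib)$ which need not be locally presentable. Suppose that $(\Cof,\cw\cap\Fib)$ is \emph{strictly} cofibrantly generated; the terminology is recalled in Section \ref{prelim}. Their theorem asserts that $\cm$ has a small presentation in each of the following cases:
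\begin{itemize}
\item[(A)] Vop\v{e}nka's principle holds.
\item[(B)] $(\Cof,\cw\cap\Fib)$ is perfectly cofibrantly generated and $(\Cof\cap\cw,\Fib)$ is semi-perfectly cofibrantly generated.
\end{itemize}
The proof of (A) in \cite{RR} relies on \cite[Theorem 6.35]{AR}, which was later shown to be false \cite{ABCPR}. The erratum \cite{RRe} repairs the argument under a stronger hypothesis, namely that the codomains of the generating cofibrations are strictly small as well as the domains.

In this note we give a short proof of the theorem with its original hypotheses (Theorem \ref{main}). This includes the version in \cite{RRe}. It also includes Dugger's theorem, which we do not use. In addition, we show:
\begin{itemize}
\item[(C)] If Vop\v{e}nka's principle fails, there is a cofibrantly generated model category with no small presentation whose generating morphisms all have finitely presentable domains.
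\end{itemize}
This answers a question from the introduction of \cite{RR}, as it was posed there.

As in \cite{D1,RR}, the main task is to find a Quillen adjunction $\SSet^{\cc^{\op}}\rightleftarrows\cm$ with invertible derived counit. The argument in \cite{RR} first shows that the cofibrant objects are presentable in a suitable sense. It then looks for a presentability rank which is respected by factorizations and resolutions, and finally applies Dugger's comparison results for canonical homotopy colimits. Our observation is that presentability plays no role in this task. We simply close up a set of objects under resolutions and under colimits of bounded size, obtaining a small subcategory $\ca$. The derived counit is invertible on $\ca$ by the comparison of simplicial and cosimplicial resolutions. A lifting argument shows that each fibrant object $X$ is a filtered \emph{homotopy} colimit of objects of $\ca$, and the right adjoint takes this diagram to a colimit by the Yoneda lemma. We never need to know whether $X$ is the colimit of the diagram in $\cm$. In this way we dispense with the fat small object argument, preaccessible categories, uniformization theorems, stationary classes of cardinals, and the results of \cite[Sections 4--8]{D1}.

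Several ingredients are borrowed. The adjunction attached to a cosimplicial resolution is from \cite{D2}, and the use of a comma category of small objects is from \cite{D1}. The comparison of the two kinds of resolutions is due to Dwyer and Kan \cite{DK}; it takes over the role of the cotensors in \cite[Section 5]{D1}. Our lifting argument is a variant of the usual one for filtered colimits of trivial fibrations (cf.\ \cite[Subsection 3.3]{RR}). The final localization step is essentially that of \cite[Proposition 3.2]{D1} and \cite[Subsection 4.1]{RR}, with Vop\v{e}nka's principle applied as in \cite{CC} (see also \cite{RT}). We include it for completeness.

Section \ref{prelim} fixes the terminology and lists the textbook facts that we use. In Section \ref{approx} we construct $\ca$ and prove the approximation of fibrant objects. Section \ref{pres} contains the proof of the theorem, followed by the example for (C).

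\section{Smallness Conditions and Standard Facts}\label{prelim}

Model categories are assumed to be locally small, complete and cocomplete, and to have functorial factorizations. Throughout, $\lambda$ and $\mu$ denote regular cardinals.

\subsection{Strictly small objects}

Let $\cx$ be a set of morphisms in a cocomplete category $\cm$. We write $\cx^\square$ for the class of morphisms with the right lifting property against $\cx$. The \emph{$\cx$-cellular} morphisms are the transfinite composites of pushouts of members of $\cx$, isomorphisms included.

A poset $P$ is \emph{good} if it is well-founded and has a least element (see \cite{Lu,MRV}). If $\{q\mid q<p\}$ has a greatest element $p^-$, then $D_{p^-}\to D_p$ is called a \emph{link} of the diagram $D\colon P\to\cm$. The diagram is \emph{good} if $P$ is good and $\colim_{q<p}D_q\to D_p$ is invertible for all remaining $p$ other than the least element. An object $A$ is \emph{strictly $\lambda$-small} relative to $\cx$ if $\cm(A,-)$ preserves the colimit of each $\lambda$-directed good diagram with $\cx$-cellular links.

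Following \cite{RR}, a weak factorization system $(\cl,\crr)$ is called \emph{strictly}, \emph{semi-perfectly} or \emph{perfectly cofibrantly generated} if $\crr=\cx^\square$ for a set $\cx\subseteq\cl$ such that, respectively,
\begin{itemize}
\item the domains of $\cx$ are strictly $\lambda$-small relative to $\cx$ for some $\lambda$,
\item the domains of $\cx$ are presentable in $\cm$,
\item the domains and the codomains of $\cx$ are presentable in $\cm$.
\end{itemize}
In each case the small object argument \cite[Theorem 2.1.14]{Ho} factors any morphism as an $\cx$-cellular morphism followed by a member of $\crr$.

\subsection{Resolutions, diagrams and localizations}

Let $\cm$ be a model category. Factorization in the Reedy model structures gives, functorially in $Y\in\cm$, morphisms
$$\Gamma^\bullet Y\longrightarrow Y\qquad\text{and}\qquad Y\longrightarrow\Lambda_\bullet Y,$$
where $Y$ is regarded as a constant diagram. The first is a trivial fibration from a Reedy cofibrant cosimplicial object, and the second is a trivial cofibration to a Reedy fibrant simplicial object. In particular, each $\Gamma^nY$ is cofibrant, each $\Lambda_nY$ is fibrant, and each $Y\to\Lambda_nY$ is a trivial cofibration.

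For a small category $\cc$, let $\cu=\SSet^{\cc^{\op}}$ carry the projective model structure. For a left Quillen functor $F\colon\cu\to\cn$, let $\cw_F$ be the class of morphisms of $\cu$ which $\LF$ sends to isomorphisms. We will use the following facts.

\begin{enumerate}
\item[(F1)] The functor $\cm(\Gamma^\bullet Y,-)\colon\cm\to\SSet$ preserves fibrations and trivial fibrations, hence weak equivalences between fibrant objects. Dually, $\cm(-,\Lambda_\bullet Y)$ sends weak equivalences between cofibrant objects to weak equivalences \cite[Section 16.5]{Hi}.

\item[(F2)] For a well-founded poset $P$, there is a model structure on $\cm^P$ with pointwise weak equivalences and fibrations. A diagram $E$ is cofibrant if and only if all the morphisms $\colim_{q<p}E_q\to E_p$ are cofibrations, and it is then pointwise cofibrant. The functor $\colim\colon\cm^P\to\cm$ is left Quillen \cite[Section 5.1]{Ho}.

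\item[(F3)] Filtered colimits in $\cu$, and diagonals of simplicial objects in $\cu$, are homotopy colimits \cite[XII.3]{BK}, and $\LF$ preserves homotopy colimits \cite[Section 19.4]{Hi}. Hence every class $\cw_F$, in particular the class of weak equivalences of $\cu$, is closed under filtered colimits and diagonals.

\item[(F4)] For a set $S$ of morphisms, $L_S\cu$ exists, is combinatorial, and has the same cofibrations as $\cu$. If $S\subseteq\cw_F$, then $F\colon L_S\cu\to\cn$ is left Quillen \cite[4.1.1, 3.3.18]{Hi}.

\item[(F5)] Every small $\lambda$-filtered category receives a cofinal functor from a $\lambda$-directed poset \cite[1.5, 1.21]{AR}. This poset can be taken to be good: restrict to the elements above some $p_0$, well-order them starting with $p_0$, and discard those which lie below an earlier one.

\item[(F6)] Assume Vop\v{e}nka's principle. If a full subcategory of a locally presentable category is closed under filtered colimits, then it is accessible \cite[6.6, 6.18]{AR}. In particular, it contains a set of objects of which all of its objects are filtered colimits.
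\end{enumerate}

\section{Approximation by a Small Subcategory}\label{approx}

In this section and in Subsection \ref{reflection}, $\cm$ is a model category and $\cx$ is a set of cofibrations with $\cx^\square=\cw\cap\Fib$ whose domains are strictly $\lambda$-small relative to $\cx$. No set-theoretical assumption is made.

\subsection{The subcategory}

Choose a small full subcategory $\ca\subseteq\cm$ which contains
\begin{itemize}
\item[(a)] the domains and the codomains of $\cx$,
\item[(b)] a colimit in $\cm$ of each $\lambda$-small diagram in $\ca$,
\item[(c)] the objects $\Gamma^nA$ and $\Lambda_nA$ for all $A\in\ca$ and $n\geq0$.
\end{itemize}
To obtain it, start with (a) and adjoin the objects required by (b) and (c) repeatedly, $\lambda$ times. Each step adds only a set of objects. Since $\lambda$ is regular, a $\lambda$-small diagram in the union already lies in some stage.

\begin{lemma}\label{diagram}
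For every fibrant $X\in\cm$ there are a $\lambda$-directed good poset $P$, a diagram $D\colon P\to\ca$ of fibrant objects, and a cocone $(D_p\to X)_{p\in P}$ such that
\begin{equation}\label{star}
\colim_{p}\cm(A,D_p)\xrightarrow{\ \cong\ }\cm(A,X)\qquad\text{for all }A\in\ca.\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
The canonical diagram $\ca\downarrow X\to\ca$ satisfies \eqref{star} by the Yoneda lemma, and $\ca\downarrow X$ is $\lambda$-filtered by (b). As $X$ is fibrant, each $A\to X$ extends along the trivial cofibration $A\to\Lambda_0A$. So by (c), the full subcategory of $\ca\downarrow X$ on the morphisms with fibrant domain is cofinal and $\lambda$-filtered. Apply (F5) to this subcategory, and note that \eqref{star} persists under cofinal functors.
\end{proof}

\subsection{Fibrant objects as homotopy colimits}

The next lemma says that $X$ is the homotopy colimit of $D$. It is the only place where strict smallness is used.

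\begin{lemma}\label{hocolim}
Let $X$ and $D$ be as in Lemma \ref{diagram}, and let $E\to D$ be a weak equivalence in $\cm^P$ with $E$ cofibrant. Then $\colim E\to X$ is a weak equivalence.
\end{lemma}

\begin{proof}
It suffices to treat one trivial fibration $E\to D$ with $E$ cofibrant. Indeed, any other cofibrant replacement of $D$ lifts to $E$, and the lift induces a weak equivalence on colimits by (F2). We construct $E$ by well-founded recursion: put $L_p=\colim_{q<p}E_q$, and factor $L_p\to D_p$ as an $\cx$-cellular morphism $L_p\to E_p$ followed by a trivial fibration $E_p\to D_p$.

Interleaving $L$ and $E$ produces a good diagram. Namely, order $P\times\{0,1\}$ lexicographically, which makes it good and $\lambda$-directed, and consider the diagram
$$(p,0)\mapsto L_p,\qquad (p,1)\mapsto E_p.$$
Its link at $(p,1)$ is $L_p\to E_p$. Its value at $(p,0)$ is the colimit of its values at the smaller elements, because the $(q,1)$ with $q<p$ are cofinal among these. In particular, if there is a link at $(p,0)$, it is an isomorphism. So the diagram is good, with $\cx$-cellular links, and its colimit is $\colim E$. It follows that every morphism from a domain of $\cx$ to $\colim E$ factors through some $E_p$.

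Now consider a commutative square
$$
\xymatrix{
A\ar[r]\ar[d]_i & \colim E\ar[d]\\
B\ar[r] & X
}
$$
with $i\in\cx$. The top morphism factors through some $E_p$. By \eqref{star} for $B$, after increasing $p$, the bottom morphism factors through $D_p$. The two resulting morphisms $A\to D_p$ agree in $X$. By \eqref{star} for $A$, they become equal after increasing $p$ once more. We thus obtain a commutative square from $i$ to the trivial fibration $E_p\to D_p$, and a diagonal of that square yields a diagonal of the given one. Hence $\colim E\to X$ is a trivial fibration.
\end{proof}

\section{Small Presentations}\label{pres}

We first show that $\ca$ gives rise to a Quillen adjunction with invertible derived counit, and then we localize this adjunction.

\subsection{A homotopy reflection}\label{reflection}

Let $\cc$ be the full subcategory of cofibrant objects of $\ca$, and let $y\colon\cc\to\cu=\SSet^{\cc^{\op}}$ be the Yoneda embedding. The colimit-preserving functor with $F(yC\times\Delta^n)=\Gamma^nC$ is part of an adjunction
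$$F\colon\cu\rightleftarrows\cm\colon G,\qquad G(Y)(C)=\cm(\Gamma^\bullet C,Y),$$
which is a Quillen adjunction by (F1). Let $\varepsilon\colon\LF\,\RG\to\mathrm{id}$ be its derived counit. For fibrant $Y$, the morphism $\varepsilon_Y$ is represented by the adjoint $FZ\to Y$ of any cofibrant replacement $Z\to GY$.

\begin{lemma}\label{small}
The morphism $\varepsilon_A$ is invertible for every $A\in\ca$.
\end{lemma}

\begin{proof}
Put $C_\bullet=\Lambda_\bullet\Gamma^0A$. The objects $C_n$ are fibrant and belong to $\cc$, and the degeneracies $C_0\to C_n$ are weak equivalences. Since $A\cong C_0$ in $\Ho(\cm)$, it is enough to consider $\varepsilon_{C_0}$. For $C\in\cc$, let $u\colon yC\to GC$ be the adjoint of the weak equivalence $FyC=\Gamma^0C\to C$. We have a commutative square
$$
\xymatrix{
yC_0\ar[r]^u\ar[d] & GC_0\ar[d]\\
\diag yC_\bullet\ar[r]^u & \diag GC_\bullet
}
$$
whose vertical morphisms are induced by the degeneracies. We apply (F3) to three of its sides.
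\begin{itemize}
\item The left side is in $\cw_F$, because each $yC_0\to yC_n$ is a morphism of cofibrant objects which $F$ sends to a weak equivalence.
\item The right side is a weak equivalence, because each $GC_0\to GC_n$ is one.
\item The bottom side, evaluated at $C\in\cc$, is $\cm(C,C_\bullet)\to\diag\cm(\Gamma^\bullet C,C_\bullet)$. This is a weak equivalence, because each $\cm(C,C_\bullet)\to\cm(\Gamma^mC,C_\bullet)$ is one by (F1).
\end{itemize}
Hence the top side $u$ is in $\cw_F$. The composite $\varepsilon_{C_0}\circ\LF(u)$ is represented by $\Gamma^0C_0\to C_0$, so $\varepsilon_{C_0}$ is invertible.
\end{proof}

\begin{proposition}\label{counit}
The morphism $\varepsilon_X$ is invertible for every $X\in\cm$.
\end{proposition}

\begin{proof}
We may assume that $X$ is fibrant. Take $D$ as in Lemma \ref{diagram}. All the objects $\Gamma^nC$ with $C\in\cc$ lie in $\ca$, so \eqref{star} gives $\colim GD\cong GX$. Let $Z\to GD$ be a cofibrant replacement in $\cu^P$. By (F2) and (F3), $\colim Z\to GX$ is a cofibrant replacement in $\cu$. Therefore $\varepsilon_X$ is represented by
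$$F(\colim Z)\cong\colim FZ\longrightarrow X.$$
The diagram $FZ$ is cofibrant in $\cm^P$. Each $FZ_p\to D_p$ represents $\varepsilon_{D_p}$, so it is a weak equivalence by Lemma \ref{small}. Now Lemma \ref{hocolim} applies to $E=FZ$.
\end{proof}

\subsection{The main theorem}

It remains to make the derived unit invertible. The two cases of the theorem differ only in the choice of the set $S$.

\begin{theorem}\label{main}
Let $(\cm,\Cof,\cw,\Fib)$ be a model category in which $(\Cof,\cw\cap\Fib)$ is strictly cofibrantly generated. Then $\cm$ has a small presentation under either of the following assumptions:
\begin{itemize}
\item[(1)] Vop\v{e}nka's principle holds.
\item[(2)] $(\Cof,\cw\cap\Fib)$ is perfectly cofibrantly generated and $(\Cof\cap\cw,\Fib)$ is semi-perfectly cofibrantly generated.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(F,G)$ be as in Subsection \ref{reflection}. For a cofibrant replacement functor $Q$ on $\cu$ and a fibrant replacement functor $R$ on $\cm$, the derived unit is represented by the natural morphisms
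$$\eta_Z\colon QZ\longrightarrow GRFQZ.$$
These lie in $\cw_F$, by Proposition \ref{counit} and the triangle identity.

Suppose that, for some choice of $Q$ and $R$, there is a set $S\subseteq\cw_F$ such that each $\eta_Z$ is a filtered colimit in $\cu^\to$ of members of $S$. By (F4), we get a Quillen adjunction $F\colon L_S\cu\rightleftarrows\cm\colon G$. Its derived counit and unit are represented by the same morphisms as before. The counit is invertible by Proposition \ref{counit}. The unit is invertible because the weak equivalences of $L_S\cu$ contain $S$ and are closed under filtered colimits, by (F3) applied to the identity $\cu\to L_S\cu$. So the adjunction is a Quillen equivalence, and we only have to find $S$.

In case (1), the class $\cw_F$ is closed under filtered colimits in $\cu^\to$ by (F3), and (F6) provides $S$.

In case (2), every cofibrant object of $\cm$ is presentable: it is a retract of a cellular object, and presentable objects are closed under small colimits and retracts. Let $\cj$ be a set of trivial cofibrations with presentable domains such that $\cj^\square=\Fib$. Choose $\mu$ so that these domains and the objects $\Gamma^nC$, $C\in\cc$, are all $\mu$-presentable. Then $G$ preserves $\mu$-filtered colimits. So does the functor which sends $Y$ to the pushout of
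$$Y\longleftarrow\coprod_{(A\to B)\in\cj}\cm(A,Y)\cdot A\longrightarrow\coprod_{(A\to B)\in\cj}\cm(A,Y)\cdot B,$$
and hence so does its $\mu$-th iterate, which is a fibrant replacement functor $R$. Likewise, the small object argument in $\cu$ gives a functor $Q$ which preserves filtered colimits. Thus $Z\mapsto\eta_Z$ preserves $\mu$-filtered colimits. Since $\cu$ is locally $\mu$-presentable, we can take $S$ to consist of the $\eta_Z$ for $Z$ in a representative set of $\mu$-presentable objects.
\end{proof}

\subsection{An example}

The following is not needed for the proof above. It shows that Theorem \ref{main}(1) is equivalent to Vop\v{e}nka's principle, even when restricted to cofibrantly generated model categories. It is a variation on the example in \cite{Ro}, where no smallness was required of the domains.

\begin{proposition}
If Vop\v{e}nka's principle fails, there is a model category with no small presentation in which both weak factorization systems are generated by finite sets of morphisms with finitely presentable domains.
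\end{proposition}

\begin{proof}
Let $\Gra$ be the category of sets with a binary relation. By assumption, there is a proper class $\ch$ of graphs with no homomorphisms between its members except the identities \cite[Section 6.A]{AR}. We discard its finite members. Let $\ck$ be the full subcategory of $\Gra\times\{0<1\}$ on the pairs $(X,t)$ such that $t=1$ whenever some member of $\ch$ maps to $X$. It is reflective, and the reflection changes only $t$. So $\ck$ is complete and cocomplete, and $\ck\to\Gra$ preserves colimits. Give $\ck$ the model structure in which the weak equivalences are the isomorphisms and all morphisms are both cofibrations and fibrations.

The empty set generates the trivial cofibrations. Let $V_n$ be the graph with $n$ vertices and no edges, and let $I$ be $V_2$ with one edge added between its two vertices. No member of $\ch$ maps to $I$, since it would then have an endomorphism with finite image. Hence the morphisms
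$$(V_0,0)\to(V_1,0),\quad (V_2,0)\to(V_1,0),\quad (V_2,0)\to(I,0),\quad (V_0,0)\to(V_0,1)$$
lie in $\ck$, and their domains are finitely presentable. The right lifting property against them says that a morphism is bijective on vertices, reflects edges and reflects $t$, that is, it is invertible. So they generate the cofibrations.

Suppose that $F\colon L_S\cu\rightleftarrows\ck\colon G$ is a small presentation. Then $(V_0,1)\cong FZ$ for some cofibrant $Z$. As $L_S\cu$ is combinatorial, we can choose $\mu$ such that $Z$ is $\mu$-presentable and the fibrant objects of $L_S\cu$ are closed under $\mu$-filtered colimits. Take $H\in\ch$ with at least $\mu$ vertices, and let $(H_p)$ be the $\mu$-directed family of its subgraphs with fewer than $\mu$ vertices. By rigidity, no member of $\ch$ maps to any $H_p$. Thus the pairs $X_p=(H_p,0)$ lie in $\ck$, and their colimit is $X=(H,1)$.

The object $Y=\colim GX_p$ is fibrant, and it is a homotopy colimit by (F3). Homotopy colimits in $\ck$ are ordinary colimits, so the equivalence $\LF$ inverts $Y\to GX$. This morphism is therefore a weak equivalence between fibrant objects of $L_S\cu$. The adjoint $Z\to GX$ of $(V_0,1)\to X$ lifts to $Y$ up to homotopy, and the lift factors through some $GX_p$. This gives a morphism $(V_0,1)\to(H_p,0)$, which is impossible.
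\end{proof}

\end{document}
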